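\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.54cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{An elementary proof of universality for conditional measures\\
of the Bessel point process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Molag and Stevens used Riemann-Hilbert analysis to prove that the Bessel point
process on $[0,R]$, conditioned on any exterior configuration with the right
quadratic growth, has a correlation kernel that tends to the Bessel kernel as
$R\to\infty$. We give a short elementary proof. The weight of the conditional
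measure lies between two weights built from the zeros of the Bessel function,
one of which changes sign, and for both of these an orthonormal basis of
polynomials can be written down exactly. The argument also gives a rate of
convergence.
\end{abstract}

\noindent\textit{Keywords:} Bessel point process, conditional measures,
Christoffel-Darboux kernel, zeros of Bessel functions, Gaussian quadrature.

\section{Main result}
\label{sec:main}

Throughout, we fix $\nu>-1$ and a sequence $X=(p_n)_{n=1}^\infty$ with
$0<p_1<p_2<\cdots$ and
\begin{equation}
\label{eq:growth}
\lim_{n\to\infty}\frac{p_n}{n^2}=\pi^2 .
\end{equation}
Almost every configuration of the \textbf{Bessel point process} is such a
sequence \cite[Proposition 2.1]{MS}. This process is determinantal, and its
correlation kernel is the \textbf{Bessel kernel}
\begin{equation}
\label{eq:Bessel}
\mathbb J_\nu(x,y)=
\frac{J_\nu(\sqrt x)\sqrt y\,J_\nu'(\sqrt y)-J_\nu(\sqrt y)\sqrt x\,J_\nu'(\sqrt x)}
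{2(x-y)},\qquad x,y>0 .
\end{equation}
Here $J_\nu$ is the Bessel function of the first kind. The numerator vanishes on
the diagonal, so $\mathbb J_\nu$ extends to a smooth function on $(0,\infty)^2$.

Given $R\ge p_1$, let $N=N(R)$ be the number of points of $X$ in $[0,R]$, so
that $p_N\le R<p_{N+1}$. The remaining points define the weight
\begin{equation}
\label{eq:weight}
w_R(t)=t^\nu\prod_{n>N}\Big(1-\frac{t}{p_n}\Big)^2\quad\text{for }0<t\le R,
\qquad w_R(t)=0\quad\text{for }t>R .
\end{equation}
The \textbf{conditional measure} associated with $X$ is the probability measure
on $[0,R]^N$ with density proportional to
$\prod_{i<j}(t_i-t_j)^2\prod_i w_R(t_i)$. It is a determinantal point process
with kernel
\begin{equation}
\label{eq:CD}
K_N(x,y;w_R)=\sqrt{w_R(x)w_R(y)}\,\sum_{k=0}^{N-1}\varphi_k(x)\varphi_k(y),
\end{equation}
where $\varphi_0,\varphi_1,\dots$ are the orthonormal polynomials of $w_R$.

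Our purpose is to give a simple proof of the following theorem. The limit
\eqref{eq:limit} is the main result of Molag and Stevens
\cite[Theorem 1.1]{MS}. The error bound \eqref{eq:rate} is a by-product of the
new proof.

\begin{theorem}[Main Theorem]
\label{thm:main}
Let $\nu>-1$ and let $X$ be a strictly increasing sequence of positive numbers
satisfying \eqref{eq:growth}. Then
\begin{equation}
\label{eq:limit}
\lim_{R\to\infty}K_{N(R)}(x,y;w_R)=\mathbb J_\nu(x,y),
\end{equation}
uniformly for $(x,y)$ in compact subsets of $(0,\infty)^2$. More precisely,
uniformly on such sets,
\begin{equation}
\label{eq:rate}
K_N(x,y;w_R)=\mathbb J_\nu(x,y)+O\Big(\varepsilon_N+\frac{\log N}{N}\Big),
\qquad\text{where}\quad
\varepsilon_N=\sup_{n\ge N}\Big|\frac{p_n}{\pi^2n^2}-1\Big| .
\end{equation}
\end{theorem}

The article is organized in three further sections.
\begin{itemize}
\item Section~\ref{sec:motivation} describes the earlier work and the idea of
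the proof.
\item Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, using three
identities for Bessel functions.
\item Section~\ref{sec:identities} proves these identities.
\end{itemize}
The only outside results that enter the proof are textbook formulas for Bessel
functions, which we state where they are needed.

\section{Motivation}
\label{sec:motivation}

A point process is \textit{rigid}, in the sense of Ghosh and Peres \cite{GP}, if
the points outside a bounded set determine how many points lie inside it. Bufetov
showed that the Bessel point process is rigid \cite{Bufetov1}, and that
conditioning on the points outside $[0,R]$ almost surely produces the ensemble
with weight \eqref{eq:weight} \cite{Bufetov2}. One then wants to know whether the
conditioning is forgotten as $R\to\infty$. For \textit{almost every} $X$, weak
convergence of the conditional measures follows from the triviality of the tail
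$\sigma$-algebra \cite{BQS,OO}, but this says nothing about a prescribed
sequence. Convergence of the kernels for every $X$ in an explicit class was proved
by Kuijlaars and Mi\~na-D\'iaz \cite{KM} for the sine process, and then in
\cite{MS} for the Bessel process. A related uniqueness theorem for the
$\mathrm{Sine}_\beta$ process was recently obtained by Assiotis \cite{Assiotis},
with an entropy method that averages over the exterior configuration.

The only earlier proof of \eqref{eq:limit} that we know is the one in \cite{MS}.
It has four steps:
\begin{enumerate}
\item Bound $w_R$ on both sides by varying exponential weights, using estimates
from \cite{KM}.
\item Compute the equilibrium measure of these weights by balayage.
\item Find the limits of their kernels by the steepest descent method for
Riemann-Hilbert problems.
\item Transfer the limits to $w_R$ by Lubinsky's comparison method
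\cite{Lubinsky}.
\end{enumerate}

We keep the comparison strategy of \cite{KM,Lubinsky,MS} and change the weights
to which it is applied. If the $p_n$ in \eqref{eq:weight} are replaced by a
multiple of the squared zeros of $J_\nu$, and the weight is taken on the whole
half-line, then its kernel is a partial sum of a classical series for
$\mathbb J_\nu$. This gives an exactly solvable upper bound for $w_R$. A lower
bound cannot be positive beyond $R$, and truncating the weight would destroy the
exact formula. We therefore multiply it by a \textit{linear} factor that turns
negative at or before $R$. The result is no longer a positive weight, but it
still defines an inner product on polynomials of degree less than $N$, and the
same polynomials remain orthogonal. With this choice, step 1 becomes a comparison
of products factor by factor, and steps 2 and 3 are not needed.

The ingredients have a long history. The functions $e_k$ used below are those of
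the Bessel sampling series; see Higgins \cite{Higgins}. Their orthogonality
relations are instances of the quadrature formula at Bessel zeros of Frappier and
Olivier \cite{FO} and Grozev and Rahman \cite{GR}. Comparing $\int tP^2w$ with
$\int P^2w$ through Gaussian quadrature goes back to Chebyshev; see
\cite[\S7.72]{Szego}. Products over the zeros of the sine function occur in
\cite[Section 2]{KM}, as an intermediate step towards the exponential weights.
Our contribution is to use such products as the comparison weights themselves,
which the sign-changing lower bound makes possible.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\subsection{Notation and a comparison lemma}

Let $\mathcal P_N$ be the space of real polynomials of degree less than $N$. We
call a real function $w$ on $(0,\infty)$, possibly of changing sign,
\textbf{admissible} if $\int_0^\infty P^2w\,dt$ converges absolutely and is
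positive for every nonzero $P\in\mathcal P_N$. In that case
$\int_0^\infty PQw\,dt$ is an inner product on $\mathcal P_N$, and we put
\[
\widehat K_N(x,y;w)=\sum_{k=1}^N\phi_k(x)\phi_k(y),
\]
where $\phi_1,\dots,\phi_N$ is an orthonormal basis of $\mathcal P_N$. The sum
does not depend on the choice of basis. In particular, $w_R$ is admissible and
$\widehat K_N(x,y;w_R)$ is the sum in \eqref{eq:CD}.

The following lemma is a polarized form of the monotonicity of Christoffel
functions.

\begin{lemma}
\label{lem:comparison}
Let $\omega^-\le w\le\omega^+$ be admissible, let $S\subset(0,\infty)$, and let
$L$ be a real function on $S^2$. If
$|\widehat K_N(x,y;\omega^\pm)-L(x,y)|\le\eta$ on $S^2$ for both signs, then
$|\widehat K_N(x,y;w)-L(x,y)|\le2\eta$ on $S^2$.
\end{lemma}

\begin{proof}
Let $x,y\in S$ and $s\in\{1,-1\}$. Expanding $P$ in an orthonormal basis and
applying the Cauchy-Schwarz inequality gives
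\[
\widehat K_N(x,x;w)+2s\widehat K_N(x,y;w)+\widehat K_N(y,y;w)
=\max_{0\ne P\in\mathcal P_N}\frac{(P(x)+sP(y))^2}{\int_0^\infty P^2w\,dt},
\]
and the same holds for $\omega^\pm$. The maximum for $w$ lies between the maxima
for $\omega^+$ and $\omega^-$, so it is within $4\eta$ of
$L(x,x)+2sL(x,y)+L(y,y)$. Subtract the case $s=-1$ from the case $s=1$ and divide
by $4$.
\end{proof}

\subsection{The zeros of the Bessel function}

Let $j_1<j_2<\cdots$ be the positive zeros of $J_\nu$, and write
$\lambda_k=j_k^2$. We use the product formula and McMahon's asymptotic formula
\cite[Chapter XV]{Watson}:
\begin{align}
\label{eq:product}
J_\nu(\sqrt t)&=\frac{t^{\nu/2}}{2^\nu\Gamma(\nu+1)}
\prod_{n=1}^\infty\Big(1-\frac t{\lambda_n}\Big),\\
\label{eq:McMahon}
j_k&=\Big(k+\frac\nu2-\frac14\Big)\pi+O(1/k).
\end{align}
By \eqref{eq:McMahon}, there is a $\sigma>0$ such that $j_1\ge\sigma$ and
$j_{k+1}-j_k\ge\sigma$ for all $k$. Hence
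\begin{equation}
\label{eq:gaps}
\lambda_l\ge\sigma^2l^2,\qquad
\lambda_l-\lambda_k=(j_l+j_k)(j_l-j_k)\ge\sigma^2\,l\,(l-k),\qquad 1\le k<l .
\end{equation}
Define
\begin{equation}
\label{eq:ek}
e_k(t)=\frac{j_k\,J_\nu(\sqrt t)}{t-\lambda_k},\qquad t>0,\quad k\ge1,
\end{equation}
where the singularity at $t=\lambda_k$ is removable. On a compact subset of
$(0,\infty)$ we have $|t-\lambda_k|\ge\lambda_k/2$ for all but finitely many $k$.
So for each such set there is a constant $C$ with
\begin{equation}
\label{eq:ekbound}
|e_k(x)e_k(y)|\le C/\lambda_k\qquad\text{for all $k$ and all $x,y$ in the set.}
\end{equation}
These functions satisfy three identities, which we prove in
Section~\ref{sec:identities}.

\begin{proposition}
\label{prop:identities}
For all $k,l\ge1$ we have, with absolutely convergent integrals,
\begin{equation}
\label{eq:orth}
\int_0^\infty e_k(t)e_l(t)\,dt=\delta_{kl},\qquad
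\int_0^\infty t\,e_k(t)e_l(t)\,dt=\lambda_k\delta_{kl}.
\end{equation}
Moreover,
\begin{equation}
\label{eq:series}
\sum_{k=1}^\infty e_k(x)e_k(y)=\mathbb J_\nu(x,y),\qquad x,y>0 .
\end{equation}
\end{proposition}

\subsection{Approximating weights}

Let $\delta=\delta(R)$ be the smallest number for which $c_\pm=1\pm\delta$
satisfy
\begin{equation}
\label{eq:cpm}
c_-\lambda_{N+1}\le R\qquad\text{and}\qquad
c_-\lambda_n\le p_n\le c_+\lambda_n\quad\text{for all }n>N .
\end{equation}
Since $\lambda_n=\pi^2n^2(1+O(1/n))$ and $R\ge p_N$, we have
\begin{equation}
\label{eq:delta}
0\le\delta=O(\varepsilon_N+1/N).
\end{equation}
This tends to $0$ as $R\to\infty$, by \eqref{eq:growth}. From now on $R$ is so
large that $\delta\le\frac12$. We set
\[
F(t)=\prod_{n>N}\Big(1-\frac t{p_n}\Big),\qquad
F_\pm(t)=\prod_{n>N}\Big(1-\frac t{c_\pm\lambda_n}\Big),
\]
and define the \textbf{approximating weights}, on all of $(0,\infty)$, by
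\begin{equation}
\label{eq:omega}
\omega^+(t)=t^\nu F_+(t)^2,\qquad
\omega^-(t)=\Big(1-\frac t{c_-\lambda_{N+1}}\Big)\,t^\nu F_-(t)^2 .
\end{equation}

\begin{lemma}
\label{lem:sandwich}
We have $\omega^-(t)\le w_R(t)\le\omega^+(t)$ for all $t>0$.
\end{lemma}

\begin{proof}
If $t\le R$, then $0\le1-t/p_n\le1-t/(c_+\lambda_n)$ for all $n>N$, so
$w_R(t)\le\omega^+(t)$. If $t>R$, then $w_R(t)=0\le\omega^+(t)$.

If $t\le c_-\lambda_{N+1}$, then $t\le R$ and
$0\le1-t/(c_-\lambda_n)\le1-t/p_n$ for all $n>N$, so
$\omega^-(t)\le t^\nu F_-(t)^2\le w_R(t)$. If $t>c_-\lambda_{N+1}$, then
$\omega^-(t)\le0\le w_R(t)$.
\end{proof}

The kernels of both weights can be computed exactly.

\begin{lemma}
\label{lem:exact}
The weights $\omega^\pm$ are admissible, and for $0<x,y<c_\pm\lambda_{N+1}$,
\begin{equation}
\label{eq:exact}
\widehat K_N(x,y;\omega^\pm)=\frac{(xy)^{-\nu/2}}{c_\pm F_\pm(x)F_\pm(y)}
\sum_{k=1}^N\theta_k^\pm\,e_k\Big(\frac x{c_\pm}\Big)e_k\Big(\frac y{c_\pm}\Big),
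\end{equation}
where $\theta_k^+=1$ and $\theta_k^-=(1-\lambda_k/\lambda_{N+1})^{-1}$.
\end{lemma}

\begin{proof}
Fix a sign and write $c=c_\pm$. For $1\le k\le N$, formulas \eqref{eq:product}
and \eqref{eq:ek} show that
\[
c^{-1/2}e_k(t/c)=t^{\nu/2}F_\pm(t)\,P_k(t),
\]
where $P_k(t)$ is a constant multiple of
$\prod_{n\le N,\,n\ne k}(1-t/(c\lambda_n))$. Thus $P_k\in\mathcal P_N$.
Substituting $t=cu$ and using \eqref{eq:orth}, we find for the upper and the
lower sign, respectively,
\begin{align*}
\int_0^\infty P_kP_l\,\omega^+dt&=\int_0^\infty e_k(u)e_l(u)\,du=\delta_{kl},\\
\int_0^\infty P_kP_l\,\omega^-dt
&=\int_0^\infty\Big(1-\frac u{\lambda_{N+1}}\Big)e_k(u)e_l(u)\,du
=\Big(1-\frac{\lambda_k}{\lambda_{N+1}}\Big)\delta_{kl}.
\end{align*}
In both cases the Gram matrix of $P_1,\dots,P_N$ is diagonal, with positive
entries $1/\theta_k^\pm$. Hence these polynomials form a basis of $\mathcal P_N$,
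the weight is admissible, and the polynomials $(\theta_k^\pm)^{1/2}P_k$ are an
orthonormal basis. This gives \eqref{eq:exact}.
\end{proof}

\subsection{Asymptotics of the kernels}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S\subset(0,\infty)$ be a compact interval and let $R\to\infty$. All
estimates below are uniform for $x,y\in S$. For $n>N$, both $p_n$ and
$c_\pm\lambda_n$ are at least $\sigma^2n^2/2$. Since $\sum_{n>N}n^{-2}\le1/N$, it
follows that
\begin{equation}
\label{eq:F}
F(x)=1+O(1/N),\qquad F_\pm(x)=1+O(1/N).
\end{equation}
The points $u=x/c_\pm$ and $v=y/c_\pm$ stay in a fixed compact subset of
$(0,\infty)$, and $\theta_k^--1=\lambda_k/(\lambda_{N+1}-\lambda_k)$. Therefore
\eqref{eq:series}, \eqref{eq:ekbound} and \eqref{eq:gaps} give, for both signs,
\begin{align*}
\Big|\sum_{k=1}^N\theta_k^\pm e_k(u)e_k(v)-\mathbb J_\nu(u,v)\Big|
&\le\sum_{k=1}^N\frac C{\lambda_{N+1}-\lambda_k}+\sum_{k>N}\frac C{\lambda_k}\\
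&\le\frac C{\sigma^2N}\Big(\sum_{k=1}^N\frac1{N+1-k}+1\Big)
=O\Big(\frac{\log N}N\Big).
\end{align*}
Also $c_\pm^{-1}\mathbb J_\nu(u,v)=\mathbb J_\nu(x,y)+O(\delta)$, because
$\mathbb J_\nu$ is smooth. Inserting these estimates in \eqref{eq:exact}, we
obtain
\[
\widehat K_N(x,y;\omega^\pm)
=(xy)^{-\nu/2}\,\mathbb J_\nu(x,y)+O\Big(\delta+\frac{\log N}N\Big).
\]
By Lemmas \ref{lem:comparison} and \ref{lem:sandwich}, the same formula holds for
$\widehat K_N(x,y;w_R)$. Multiplying it by
\[
\sqrt{w_R(x)w_R(y)}=(xy)^{\nu/2}F(x)F(y)=(xy)^{\nu/2}\big(1+O(1/N)\big)
\]
and using \eqref{eq:delta} gives \eqref{eq:rate}. Since $N\to\infty$ and
$\varepsilon_N\to0$, the limit \eqref{eq:limit} follows.
\end{proof}

\section{The Bessel identities}
\label{sec:identities}

It remains to prove Proposition~\ref{prop:identities}. Besides
\eqref{eq:product}, we need two classical formulas involving the Hankel function
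$H_\nu^{(1)}$. They are the Wronskian \cite[Eq.~10.5.3]{DLMF}
\begin{equation}
\label{eq:Wronskian}
J_\nu(u)\,(H_\nu^{(1)})'(u)-J_\nu'(u)\,H_\nu^{(1)}(u)=\frac{2i}{\pi u},
\end{equation}
and Hankel's integral \cite[\S13.53]{Watson}, valid for $\nu>-1$,
\begin{equation}
\label{eq:Hankel}
\int_0^\infty\frac{J_\nu(\sqrt t)^2}{t-z}\,dt
=\pi i\,J_\nu(\sqrt z)\,H_\nu^{(1)}(\sqrt z),\qquad\operatorname{Im}z>0 .
\end{equation}
The latter is Cauchy's formula on a keyhole contour. Indeed, for
$0<\arg z<2\pi$ the right-hand side is $O(|z|^{-1/2})$ at infinity and $o(1/|z|)$
at the origin, and its jump across $(0,\infty)$ is
$\pi iJ_\nu\,(H_\nu^{(1)}+H_\nu^{(2)})=2\pi iJ_\nu^2$, evaluated at $\sqrt t$.

\begin{proof}[Proof of Proposition \ref{prop:identities}]
The function $J_\nu(\sqrt t)^2$ is $O(t^\nu)$ at the origin, is $O(t^{-1/2})$ at
infinity, and has a double zero at each $\lambda_k$. So all integrals in this
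proof converge absolutely.

Put $z=\lambda_k+i\epsilon$ in \eqref{eq:Hankel} and in its derivative with
respect to $z$, and let $\epsilon\downarrow0$. Dominated convergence applies,
because $|t-z|\ge|t-\lambda_k|$. Using $J_\nu(j_k)=0$ and \eqref{eq:Wronskian},
we get
\begin{equation}
\label{eq:two}
\int_0^\infty\frac{J_\nu(\sqrt t)^2}{t-\lambda_k}\,dt=0,\qquad
\int_0^\infty\frac{J_\nu(\sqrt t)^2}{(t-\lambda_k)^2}\,dt
=\frac{\pi i}{2j_k}J_\nu'(j_k)H_\nu^{(1)}(j_k)=\frac1{\lambda_k}.
\end{equation}
The second formula says that $\int_0^\infty e_k^2\,dt=1$. The first says that
\[
\int_0^\infty(t-\lambda_k)\,e_k(t)e_l(t)\,dt
=j_kj_l\int_0^\infty\frac{J_\nu(\sqrt t)^2}{t-\lambda_l}\,dt=0
\qquad\text{for all }k,l,
\]
that is, $\int_0^\infty t\,e_ke_l\,dt=\lambda_k\int_0^\infty e_ke_l\,dt$. The
left-hand side is symmetric in $k$ and $l$, so both integrals vanish if $k\ne l$.
This proves \eqref{eq:orth}.

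For \eqref{eq:series}, take the logarithmic derivative of \eqref{eq:product}:
\[
\frac{\sqrt x\,J_\nu'(\sqrt x)}{2J_\nu(\sqrt x)}
=\frac\nu2+\sum_{k=1}^\infty\frac x{x-\lambda_k}.
\]
If $x\ne y$ and neither point is one of the $\lambda_k$, then \eqref{eq:Bessel}
becomes
\[
\frac{\mathbb J_\nu(x,y)}{J_\nu(\sqrt x)J_\nu(\sqrt y)}
=\frac1{x-y}\sum_{k=1}^\infty\Big(\frac y{y-\lambda_k}-\frac x{x-\lambda_k}\Big)
=\sum_{k=1}^\infty\frac{\lambda_k}{(x-\lambda_k)(y-\lambda_k)},
\]
which is \eqref{eq:series}. By \eqref{eq:ekbound}, the series in
\eqref{eq:series} converges locally uniformly, so the identity extends to all
$x,y>0$ by continuity.
\end{proof}

\end{document}
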